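\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\nb}{\overline{\nabla}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Vanishing of infinitesimal invariants on Jacobians]
{A vanishing theorem for infinitesimal invariants of cycles on Jacobians of curves}
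\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk conjectured that his relations between tautological cycles are the
only ones that hold modulo algebraic equivalence on a very general Jacobian.
Beyond Ceresa's theorem, the evidence comes from infinitesimal invariants. We
prove that on every family of Jacobians of genus $g$ the infinitesimal
obstruction to algebraic equivalence vanishes for all cycles of Beauville level
greater than $5g/6$. We also prove that these levels contain all of
Polishchuk's ring except a fraction at most $e^{-\sqrt g/5}$, once $g$ is
large. So the conjecture, which we do not settle, cannot be proved by this
method, whichever family is used. The main step is a Bochner formula for
infinitesimal variations of Hodge structure of weight one.
\end{abstract}
\maketitle

\bigskip

\centerline{\sc Introduction}

\medskip

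Let $C$ be a complex curve of genus $g\ge 2$, smooth and projective, with
Jacobian $J$. Beauville \cite{B1} split the rational Chow groups of $J$ into
the subspaces $\CH^p_s(J)$ on which $[m]^*$ acts by $m^{2p-s}$. We call $s$ the
\emph{level}. Modulo algebraic equivalence, the Fourier transform of the class
of $C$ is a sum of classes $p_n$ of codimension $n$ and level $n-1$, and these
generate the tautological ring of \cite{B2}. In \cite{P} Polishchuk found a
system of relations between the $p_n$ which is valid for all curves of genus
$g$. Write $R_g$ for the quotient of $\Q[x_1,x_2,\ldots]$ by these relations,
with $x_n$ standing for $p_n$. Polishchuk conjectured that the map
$R_g\to\CH(J)/(\alg)$ is injective when $C$ is very general.

To prove this one has to show that certain cycles are not algebraically
trivial. Ceresa \cite{C} did so for $p_2$ by means of the Abel--Jacobi map,
which is zero in levels $s\ge 2$. Fakhruddin \cite{F}, following Nori
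\cite{N}, treated $p_3$ for $g\ge 11$. Voisin \cite{V1} then isolated the
invariant behind their arguments. For a cycle $Z$ of level $s\ge2$ on a family
of Jacobians over a base $B$, she defined from the usual infinitesimal
invariant $\delta_b(Z)$, $b\in B$, a coarser one, $\delta^{\alg}_b(Z)$. It
vanishes for general $b$ if $Z$ is algebraically trivial on the fibres.
Computing it on Ikeda's family of plane curves \cite{I}, she proved that
$p_{s+1}\neq0$ for a very general curve of genus $g>s(s+3)/2$. As this example
shows, one is free to choose a special family, because algebraic equivalence is
preserved by specialization. To our knowledge, every published proof that a
tautological class of level at least $2$ is not algebraically trivial rests on
this invariant, explicitly or not.

It is natural to ask whether a good choice of families would prove the whole
conjecture. Our main result implies that no choice does.

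\begin{thm}\label{mainthm}
Let $\CC\to B$ be a family of stable curves of compact type and of genus
$g\ge2$ over a smooth irreducible variety, and let $\pi:\JJ\to B$ be its
Jacobian. Set $\la=3$ if $B$ dominates $\MM_g$, and $\la=5$ otherwise. Let $e$
be the dimension of a general nonempty fibre of the period map
$B\to\mathcal{A}_g$. There is a dense Zariski open subset $B^0\subset B$ such
that the following holds for all $b\in B^0$ and all $Z\in\CH^p_s(\JJ)$.

\noindent
(i) If $s>\la(g-s)$, then $\delta^{\alg}_b(Z)=0$.

\noindent
(ii) If $s>\la(g-s)+e$, then $\delta_b(Z)=0$.

\noindent
(iii) If $s>\la(g-s)+e+1$, then $b$ has an analytic neighbourhood $U$ such that
the class of $Z$ in $\mathbb{H}^{2p}(\pi^{-1}(U),\Om_{\JJ}^{\ge p})$ is zero.
\end{thm}

Thus Voisin's invariant vanishes in all levels $s>5g/6$ on every family, and in
all levels $s>3g/4$ on the general curve. The cycle need not be tautological:
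we show that the groups containing the invariants are zero. Part (iii) says
that the invariants of higher order, such as those of Green \cite{Gr}, vanish
as well.

The levels covered by Theorem \ref{mainthm} contain almost all of $R_g$. Let
$R_{g,s}\subset R_g$ be the part of level $s$.

\begin{thm}\label{sizethm}
Fix a real number $0<c<1$. As $g\to\infty$,
$$\frac{\sum_{s\le cg}\dim R_{g,s}}{\dim R_g}\le
\exp\Bigl(-\bigl(\pi\sqrt{2/3}\,(1-\sqrt c)+o(1)\bigr)\sqrt g\Bigr).$$
\end{thm}

\begin{cor}\label{maincor}
For large $g$ there is a homogeneous ideal in $R_g$, of codimension at most
$e^{-\sqrt g/5}\dim R_g$, on which Voisin's invariant vanishes at the general
point of every family of Jacobians of genus $g$.
\end{cor}

The invariants do not vanish because the cycles do. A base point on $C$
determines lifts $\tilde p_n\in\CH^n_{n-1}(J)$ of the classes $p_n$.

\begin{prop}\label{chowprop}
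Let $n_1,\ldots,n_k\ge1$ satisfy $\sum n_i\le g$, and suppose that
$s=\sum(n_i-1)$ is greater than $(3g+2)/4$. Then the cycle
$\tilde p_{n_1}\cdots\tilde p_{n_k}$ is nonzero in $\CH(J)$ for a very general
pointed curve, although all three invariants of Theorem \ref{mainthm} vanish
for it at a general point of $\MM_{g,1}$.
\end{prop}

Theorem \ref{mainthm} comes from a statement of linear algebra which applies
to any family of polarized abelian varieties. Let $V$ be a complex vector space
of dimension $g$, and let $T\subset\Sym^2V^*$ be a space of symmetric bilinear
forms. For a subspace $U\subset V$ let $T_U$ be the space of $\xi\in T$ that
vanish on $U\times U$. We define the \emph{slope} of $T$ by
$$\la(T)=\max_{U\subsetneq V}\ \frac{\dim T_U}{\codim U}.$$
Choose a basis of $V$. Let $\phi_j$ and $\psi_j$ be the contractions on
$\La(V\oplus V)$ with the $j$-th coordinate of the first and of the second
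summand. For $\xi\in T$ put $\theta_\xi=\sum_{j,k}\xi_{jk}\psi_k\phi_j$. We
obtain a complex
\begin{equation}\label{complex}
K^i_n=\La^iT^*\otimes\La^n(V\oplus V),\qquad
\del=\sum_\alpha w_\alpha\otimes\theta_{\xi^\alpha}:K^i_n\to K^{i+1}_{n-2},
\end{equation}
where $(\xi^\alpha)$ is a basis of $T$ and $w_\alpha$ is exterior
multiplication by the $\alpha$-th element of the dual basis. It does not depend
on the bases. Let $H^i_n(T)$ be its cohomology at $K^i_n$.

\begin{thm}\label{vanthm}
One has $H^i_n(T)=0$ for $i>\la(T)\,n$.
\end{thm}

The invariants of a cycle of level $s$ live in $H^s_{g-s}(T)$, where $T$ is the
image of the Kodaira--Spencer map. We prove Theorem \ref{vanthm} by showing
that the Laplacian of \eqref{complex} is positive for a suitable metric on $V$.
We then show that $\la(T)\le5$ at a general point of any family of Jacobians.

\medskip
\noindent
{\bf Remarks.} 1. Polishchuk's conjecture is neither proved nor disproved here.
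Our results leave two possibilities for large $g$. Either the conjecture is
false, or most of the tautological ring consists of algebraically nontrivial
cycles that Voisin's invariant detects on no family of Jacobians.

\noindent
2. Theorem \ref{mainthm} does not cover degenerations in which the Jacobian
acquires a toric part. So it says nothing about tropical invariants, which have
been used in level one by Zharkov \cite{Z} and by Shnidman and Sweeting
\cite{SS}.

\noindent
3. The inequality in Theorem \ref{vanthm} cannot be weakened. The space of
diagonal matrices has slope $1$, and for it $H^n_n(T)\ne0$ when $0\le n\le g$.
We do not claim that the constants $5/6$ and $3/4$ are optimal.

\noindent
4. The tools are classical. The complex \eqref{complex} computes the homology
of a two-step nilpotent Lie algebra. Laplacians were introduced into Lie
algebra homology by Kostant \cite{Ko}, and were used for current algebras of
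the Heisenberg algebra by Hanlon and Wachs \cite{HW}. Our choice of metric
adapts an argument of Kempf and Ness \cite{KN}. For a general curve, a
suitable metric could also be obtained from the semistability of the second
Hilbert point, due to Fedorchuk and Jensen \cite{FJ}; the slope is what allows
us to treat all families. Theorem \ref{sizethm} is deduced from a theorem of
Moonen \cite{Mo}. Proposition \ref{chowprop} uses degeneration to a reducible
curve, as do \cite{C}, \cite{F} and \cite{Y}.

\medskip
\noindent
{\it Notation.} Varieties are complex and Chow groups have rational
coefficients. For an abelian scheme $X\to B$, we write $\CH^p_s(X)$ for the
subspace of $\CH^p(X)$ on which $[m]^*=m^{2p-s}$ for all $m$ (see \cite{DM}).
The adjoint of an operator or a matrix $A$ is $A^*$, and the transpose is
${}^tA$. Inequalities between Hermitian operators refer to the associated
Hermitian forms.

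\section{Infinitesimal invariants: a short review}

Let $\pi:X\to B$ be a polarized abelian scheme of relative dimension $g$ over a
smooth variety. Fix $b\in B$. Write $\Om_b$ for the cotangent space of $B$ at
$b$, and $H^{k,l}$ for $H^{k,l}(X_b)$. The Gauss--Manin connection induces maps
$$\nb:\La^i\Om_b\otimes H^{k,l}\to\La^{i+1}\Om_b\otimes H^{k-1,l+1}$$
with $\nb^2=0$. Let $\Ker^i_{k,l}$ be the kernel of this map. A cycle
$Z\in\CH^p_s(X)$ has an infinitesimal invariant
$$\delta_b(Z)\in\Ker^s_{p-s,p}/\operatorname{im}\nb$$
(see \cite[\S1]{V1}). Let $s\ge2$. Since
$\nb(\alpha\wedge\sigma)=-\alpha\wedge\nb\sigma$ for $\alpha\in\Om_b$, the
image of $\nb$ in $\Ker^s_{p-s,p}$ is contained in
$\Om_b\wedge\Ker^{s-1}_{p-s,p}$. Voisin's invariant is the image
$$\delta^{\alg}_b(Z)\in\Ker^s_{p-s,p}\big/\bigl(\Om_b\wedge\Ker^{s-1}_{p-s,p}\bigr)$$
of $\delta_b(Z)$. We shall only need to know in which groups these invariants
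lie.

Put $V=H^{1,0}$. The polarization identifies $H^{0,1}$ with $V^*$, and the
Kodaira--Spencer map at $b$ takes values in $\Sym^2V^*$. Let $T$ be its image
and $N$ its kernel. A form $\xi\in T$ acts on $H^*(X_b)=\La V\otimes\La V^*$ as
the derivation extending $\xi:V\to V^*$. A generator of $\La^gV$ gives
isomorphisms $\La^lV^*\simeq\La^{g-l}V$, which turn exterior multiplication by
an element of $V^*$ into contraction. Thus
$$H^{k,l}\simeq\La^kV\otimes\La^{g-l}V\subset\La^{g+k-l}(V\oplus V),$$
and $\xi$ acts as $\theta_\xi$, up to a sign depending only on $(k,l)$. After
choosing a splitting $\Om_b=N^*\oplus T^*$, we get an isomorphism of complexes,
up to such signs,
\begin{equation}\label{split}
\bigl(\La\Om_b\otimes H^*(X_b),\nb\bigr)\simeq
\bigl(\La N^*\otimes K,\,1\otimes\del\bigr).
\end{equation}
In particular, the cohomology of $\nb$ at $\La^i\Om_b\otimes H^{k,l}$ is a
direct summand of
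\begin{equation}\label{summand}
\bigoplus_{j=0}^{\dim N}\La^jN^*\otimes H^{i-j}_{g+k-l}(T).
\end{equation}

\begin{prop}\label{redprop}
Let $\la\ge0$, and suppose that $H^i_n(T)=0$ whenever $i>\la n$. Put
$e=\dim N$. Then assertions (i)--(iii) of Theorem \ref{mainthm} hold at $b$ for
every $Z\in\CH^p_s(X)$ with $s\ge2$.
\end{prop}

\begin{proof}
(i) By \eqref{split}, an element of $\Ker^s_{p-s,p}$ is a sum of terms
$\nu\otimes\sigma$, where $\nu\in\La^jN^*$ and
$\sigma\in\La^{s-j}T^*\otimes H^{p-s,p}$ is $\del$-closed. The terms with
$j\ge1$ lie in $N^*\wedge\Ker^{s-1}_{p-s,p}$. The term with $j=0$ lies in the
image of $\nb$, because $H^s_{g-s}(T)=0$. So all terms lie in
$\Om_b\wedge\Ker^{s-1}_{p-s,p}$.

(ii) For $i=s$ and $(k,l)=(p-s,p)$, every term of \eqref{summand} is zero.

(iii) We use the analytic topology. Let $\HH^m$ be the flat bundle with fibres
$H^m(X_t,\C)$. Let $\DR(\HH^m)$ be its de Rham complex, and let $F^q\DR(\HH^m)$
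be the subcomplex with terms $\Om^i_B\otimes F^{q-i}\HH^m$. Filter
$\Om_X^{\ge p}$ by the number of differentials coming from $B$. This gives the
Katz--Oda spectral sequence
$$E_1^{i,m}=\Om_B^i\otimes F^{p-i}\HH^m\ \Longrightarrow\
R^{i+m}\pi_*\Om_X^{\ge p},$$
whose first differential is the Gauss--Manin connection. The operator $[2]^*$
acts on $E_1^{i,m}$ by $2^m$, and on the class of $Z$ by $2^{2p-s}$. Hence it is
enough to show, for $m=2p-s$, that $F^p\DR(\HH^m)$ is exact in degree $s$ on
stalks at $b$.

By the Poincar\'e lemma, this will follow if $\DR(\HH^m)/F^p$ is exact in
degree $s-1$. This quotient has a finite filtration with graded pieces
$F^q/F^{q+1}$, $q\le p-1$. Each of them is a complex of vector bundles with
linear differentials. Its fibre at $b$ is a $\nb$-complex whose term of degree
$s-1$ is
$$\La^{s-1}\Om_b\otimes H^{k,l},\qquad (k,l)=(q-s+1,\ 2p-q-1).$$
Here $g+k-l=g-s-2(p-1-q)\le g-s$. Since $s-1-e>\la(g-s)$, every term of
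\eqref{summand} is zero, so the fibre at $b$ is exact in degree $s-1$. By
semicontinuity the two adjacent differentials have constant rank near $b$, and
the complex of stalks is exact in this degree too.
\end{proof}

\section{Computations with the Laplacian}

\subsection{}
Fix a basis of $V$ and declare it orthonormal. Elements of $\Sym^2V^*$ become
symmetric matrices, and we give them the Hermitian product
$\langle\xi,\eta\rangle=\tr(\eta^*\xi)$. This makes each $K^i_n$ a Hermitian
space. Choose an orthonormal basis $\xi^1,\ldots,\xi^d$ of $T$ and set
$$M=\sum_\alpha(\xi^\alpha)^*\xi^\alpha.$$
This is a positive semidefinite Hermitian matrix. It depends on the basis of
$V$, but not on the orthonormal basis of $T$. Let
$$\widehat M=\sum_{j,l}M_{lj}(\phi_l^*\phi_j+\psi_l^*\psi_j)$$
be the derivation of $\La(V\oplus V)$ induced by $M\oplus M$. We write
$\theta_\alpha=\theta_{\xi^\alpha}$ and
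$$\phi_{\alpha k}=\sum_j\xi^\alpha_{jk}\phi_j,\qquad
\psi_{\alpha k}=\sum_j\xi^\alpha_{jk}\psi_j,$$
$$P_k=\sum_\alpha w_\alpha\otimes\phi_{\alpha k},\qquad
Q_k=\sum_\alpha w_\alpha\otimes\psi_{\alpha k}.$$
Tensor products of operators are taken without signs.

\begin{lem}\label{bochner}
On $K^i_n$ one has
$$\del\del^*+\del^*\del=i-\widehat M+\sum_\alpha\theta_\alpha^*\theta_\alpha+
\sum_k(P_k^*P_k+Q_k^*Q_k).$$
\end{lem}

\begin{proof}
The relation $w_\alpha w_\beta^*+w_\beta^*w_\alpha=\delta_{\alpha\beta}$ gives
\begin{equation}\label{first}
\del\del^*+\del^*\del=\sum_\alpha\theta_\alpha^*\theta_\alpha+
\sum_{\alpha,\beta}w_\alpha w_\beta^*\otimes[\theta_\alpha,\theta_\beta^*].
\end{equation}
The anticommutation relations between contractions and their adjoints give
$$[\psi_k\phi_j,\ \phi_l^*\psi_m^*]=\delta_{jl}\delta_{km}
-\delta_{km}\,\phi_l^*\phi_j-\delta_{jl}\,\psi_m^*\psi_k.$$
Multiply this by $\xi^\alpha_{jk}\overline{\xi^\beta_{lm}}$ and sum over
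$j,k,l,m$. The matrices $\xi^\alpha$ are symmetric and orthonormal, so the
result is
$$[\theta_\alpha,\theta_\beta^*]=\delta_{\alpha\beta}-S_{\alpha\beta},\qquad
S_{\alpha\beta}=\sum_k(\phi_{\beta k}^*\phi_{\alpha k}+
\psi_{\beta k}^*\psi_{\alpha k}).$$
On $\La^iT^*$ we have $\sum_\alpha w_\alpha w_\alpha^*=i$. Using
$w_\alpha w_\beta^*=\delta_{\alpha\beta}-w_\beta^*w_\alpha$ once more, we can
write the last sum in \eqref{first} as
$$i-\sum_\alpha S_{\alpha\alpha}+
\sum_{\alpha,\beta}w_\beta^*w_\alpha\otimes S_{\alpha\beta}.$$
Here the first sum is $\widehat M$ and the second is
$\sum_k(P_k^*P_k+Q_k^*Q_k)$.
\end{proof}

\begin{cor}\label{gap}
If $M\le\mu$ for a real number $\mu$, then $H^i_n(T)=0$ for $i>\mu n$.
\end{cor}

\begin{proof}
An eigenvalue of $\widehat M$ on $\La^n(V\oplus V)$ is a sum of $n$ eigenvalues
of $M\oplus M$. So Lemma \ref{bochner} gives
$\del\del^*+\del^*\del\ge i-\mu n>0$ on $K^i_n$. The kernel of this operator is
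isomorphic to $H^i_n(T)$.
\end{proof}

\subsection{}
It remains to choose the basis of $V$ so that $M$ is small.

\begin{lem}\label{metric}
For every $\mu>\la(T)$ there is a basis of $V$ for which $M\le\mu$.
\end{lem}

\begin{proof}
We may assume that $d=\dim T\ge1$. Start from any basis, so that $V=\C^g$. The
group $GL_g(\C)$ acts on symmetric matrices on the right by
$\xi\cdot x={}^tx\,\xi\,x$, and $\xi\cdot x$ is the matrix of the form $\xi$ in
the basis given by the columns of $x$. Let $\tau$ be a generator of $\La^dT$,
and put
$$\Phi(x)=\log\|\tau\cdot x\|-2\mu\log|\det x|.$$
Let $\Sigma$ be the semigroup of invertible matrices of operator norm at most
$1$. We first show that $\Phi$ attains a minimum on $\Sigma$. The function
$\Phi$ is invariant under right multiplication by unitary matrices. By the
polar decomposition, it is enough to consider $x=e^{-A}$ with $A\ge0$
Hermitian.

Let $A\ne0$ be such a matrix, with orthonormal eigenvectors $v_j$ and
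eigenvalues $r_j\ge0$. For $j\le k$ let $v_jv_k\in T^*$ be the functional
$\xi\mapsto\xi(v_j,v_k)$, and give the pair $(j,k)$ the weight $r_j+r_k$. In
terms of the Pl\"ucker coordinates of $T$ we have
\begin{equation}\label{expsum}
\|\tau\cdot e^{-tA}\|^2=\sum_Ic_I\,e^{-2t\,r(I)},\qquad c_I>0.
\end{equation}
Here $I$ runs over the sets of $d$ pairs $(j,k)$ for which the $v_jv_k$ form a
basis of $T^*$, and $r(I)$ is the sum of their weights. In particular,
$\Phi(e^{-tA})$ is a convex function of $t$.

For $u\ge0$ let $W_u\subset T^*$ be spanned by the $v_jv_k$ of weight at most
$u$, and let $U(u)\subset V$ be spanned by the $v_j$ with $2r_j\le u$. The
annihilator of $W_u$ is contained in $T_{U(u)}$, so
$\codim W_u\le\la(T)\codim U(u)$. Going through the pairs in order of
increasing weight, we can pick a basis $I$ which has exactly $\codim W_u$
members of weight greater than $u$, for every $u$. For this $I$,
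$$r(I)=\int_0^\infty\codim W_u\,du\le
\la(T)\int_0^\infty\codim U(u)\,du=2\la(T)\tr A.$$
Keeping only this term of \eqref{expsum}, we get
$$\Phi(e^{-tA})\ge\tfrac12\log c_I+2t\,(\mu-\la(T))\tr A\qquad(t\ge0).$$
So $\Phi(e^{-tA})\to+\infty$ as $t\to+\infty$.

It follows that the closed set of all $A\ge0$ with $\Phi(e^{-A})\le\Phi(1)$ is
bounded. Otherwise it would contain a sequence $A_m$ with $\|A_m\|\to\infty$
and $A_m/\|A_m\|\to A\neq0$. By convexity it contains the segments $[0,A_m]$.
So it would contain $tA$ for every $t\ge0$, which we have just excluded. Thus
$\Phi$ attains its minimum on $\Sigma$ at some $x_0$.

Take the columns of $x_0$ as the new basis of $V$. Then $\tau\cdot x_0$ is a
multiple of $\xi^1\wedge\cdots\wedge\xi^d$, where the $\xi^\alpha$ are
orthonormal symmetric matrices representing a basis of $T$ in the new basis.
For $A\ge0$ and $t\ge0$ the matrix $x_0e^{-tA}$ lies in $\Sigma$. Therefore
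\begin{align*}
0\le\frac{d}{dt}\Big|_{t=0}\Phi(x_0e^{-tA})
&=2\mu\tr A-\sum_\alpha\operatorname{Re}
\langle{}^tA\,\xi^\alpha+\xi^\alpha A,\ \xi^\alpha\rangle\\
&=2\tr\bigl((\mu-M)A\bigr).
\end{align*}
Since this holds for all $A\ge0$, we have $M\le\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{vanthm}}
Let $i>\la(T)n$, and choose $\mu>\la(T)$ with $i>\mu n$. Lemma \ref{metric}
gives a basis of $V$ for which $M\le\mu$. Then $H^i_n(T)=0$ by Corollary
\ref{gap}.
\qed

\section{Consequences for Jacobians}

\subsection{}
Clearly $\la(T')\le\la(T)$ when $T'\subset T$. The slope also behaves well
under products.

\begin{lem}\label{sumlem}
Let $V=V_1\oplus V_2$ and $T=T_1\oplus T_2$, where $T_j\subset\Sym^2V_j^*$. Then
$\la(T)\le\max(\la(T_1),\la(T_2))$.
\end{lem}

\begin{proof}
For $U\subset V$ put $U_1=U\cap V_1$, and let $U_2$ be the projection of $U$ to
$V_2$. Then $\codim U=\codim U_1+\codim U_2$. If $(\xi_1,\xi_2)\in T_U$, then
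$\xi_1$ vanishes on $U_1$. If moreover $\xi_1=0$, then $\xi_2$ vanishes on
$U_2$. Hence $\dim T_U\le\dim(T_1)_{U_1}+\dim(T_2)_{U_2}$.
\end{proof}

Now let $C$ be a smooth curve of genus $g\ge2$, and let $V=H^0(C,K_C)$. A class
$\xi\in H^1(C,T_C)=H^0(C,2K_C)^*$ defines the form
$(\omega,\omega')\mapsto\xi(\omega\omega')$ on $V$. This is the differential of
the period map. For hyperelliptic and bielliptic curves one has to restrict the
tangent directions to get a bound independent of $g$, and this explains the
hypothesis on involutions below.

\begin{prop}\label{slopeprop}
Let $T_0\subset H^1(C,T_C)$ be a subspace, and let $T\subset\Sym^2V^*$ be its
image.

\noindent
(i) If every involution of $C$ acts trivially on $T_0$, then $\la(T)\le5$.

\noindent
(ii) If $C$ is general in $\MM_g$, then $\la(T)\le3$.
\end{prop}

\begin{proof}
Let $U\subset V$ have codimension $c\ge1$ and dimension $r+1$, so that
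$r=g-1-c$. Let $U^2\subset H^0(2K_C)$ be spanned by the products of two
elements of $U$. The space $T_U$ is the image of the annihilator of $U^2$ in
$T_0$. In particular,
\begin{equation}\label{basic}
\dim T_U\le3g-3-\dim U^2.
\end{equation}
Looking at orders of vanishing at a point of $C$, we see that
\begin{equation}\label{hopf}
\dim U^2\ge2r+1.
\end{equation}
If $\dim U^2\ge3r$, then \eqref{basic} gives $\dim T_U\le3c$. By \eqref{hopf}
this is the case when $r\le1$.

Assume $r\ge2$. Let $f:C\to\PP^r$ be the morphism defined by the moving part of
$U$. Let $Y$ be its image, and let $m$ be the degree of $C\to Y$. Then
$\deg Y\ge r$ and $m\deg Y\le2g-2$.

Suppose that $m=1$. Clifford's theorem gives $\deg Y\ge2r$. A general
hyperplane section of $Y$ is in linearly general position in $\PP^{r-1}$, so it
imposes at least $2r-1$ conditions on quadrics. As in Castelnuovo's bound
\cite[Ch.~III, \S2]{ACGH}, we get $\dim U^2\ge(r+1)+(2r-1)=3r$. So again
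$\dim T_U\le3c$. It remains to treat the case $m\ge2$.

(i) If $3c\ge g-1$, then \eqref{basic} and \eqref{hopf} give
$$\dim T_U\le g-2+2c\le5c.$$
Suppose that $3c<g-1$. Then $3r>2g-2\ge mr$, so $m=2$. Also $\dim U>g/2$. Let
$\sigma$ be the involution of $C$ over $Y$, and choose $\omega\in U$ nonzero.
Then $U=L\omega$ for a space $L$ of $\sigma$-invariant rational functions, and
$\sigma^*U=L\,\sigma^*\omega$. These two subspaces of $V$ meet nontrivially, so
the function $h=\sigma^*\omega/\omega$ is $\sigma$-invariant. Since
$h\cdot\sigma^*h=1$, we have $h=\pm1$. Hence $U^2$ lies in the invariant
subspace $H^0(2K_C)^\sigma$.

Let $C'=C/\sigma$ have genus $g'$, and let $\Delta\subset C'$ be the branch
divisor. Then $H^0(2K_C)^\sigma=H^0(C',2K_{C'}+\Delta)$. The divisor
$2K_{C'}+\Delta$ has degree $2g-2>2g'-2$, so this space has dimension
$2g-1-g'$. It is dual to $H^1(T_C)^\sigma$, which contains $T_0$ by hypothesis.
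Using \eqref{hopf}, we obtain
$$\dim T_U\le(2g-1-g')-(2r+1)\le2c.$$

(ii) We show that $m\ge2$ does not occur on a general curve. By a count of
moduli, such a curve has no morphism of degree between $2$ and $2g-2$ onto a
smooth curve of positive genus. So $f$ would factor through a morphism
$C\to\PP^1$, given by two independent sections $a,a'$ of a line bundle $L$.
Since $\deg Y\ge2$, there would be a nonzero section
$\eta\in H^0(K_C\otimes L^{-2})$. Then $a\otimes a'\eta-a'\otimes a\eta$ would
be a nonzero element in the kernel of
$$H^0(L)\otimes H^0(K_C\otimes L^{-1})\to H^0(K_C).$$
This contradicts the Gieseker--Petri theorem \cite{Gi}, which says that on a
general curve this map is injective for all $L$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}
Let $T_b$ be the image of the Kodaira--Spencer map of $\JJ$ at $b$. For general
$b$ the kernel of this map has dimension $e$. Each of the hypotheses (i)--(iii)
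implies $s>3g/4$, and so $s\ge2$. By Theorem \ref{vanthm} and Proposition
\ref{redprop}, it is enough to show that $\la(T_b)\le\la$ for general $b$.

If $B$ dominates $\MM_g$, this is Proposition \ref{slopeprop}(ii). In general
we may shrink $B$ and pass to an \'etale cover. We may thus assume that the
irreducible components of positive genus of the fibres form smooth families
$\CC_j\to B$. Then $\JJ$ is the product of their Jacobians, and
$T_b\subset\bigoplus_jT_{j,b}$, where $T_{j,b}$ is the corresponding space for
$\CC_j$. By Lemma \ref{sumlem}, we need only show that $\la(T_{j,b})\le5$.

If $\CC_j$ has genus one, then $\la(T_{j,b})\le1$. Otherwise the automorphism
scheme of $\CC_j$ is finite and unramified over $B$, and it is \'etale after we
shrink $B$. Every automorphism of the fibre at $b$ then extends over an
analytic neighbourhood of $b$. So it acts trivially on the image of the
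Kodaira--Spencer map of $\CC_j$, and Proposition \ref{slopeprop}(i) applies.
\qed

\subsection{Proof of Theorem \ref{sizethm} and of Corollary \ref{maincor}}
Let $P(s)$ be the number of partitions of $s$, and let $P(s,k)$ be the number
of those with exactly $k$ parts. Let $\MM(s,k)$ be spanned by the monomials of
level $s$ which are products of $k$ variables from $x_2,x_3,\ldots$. Its
dimension is $P(s,k)$.

Polishchuk \cite{P} defined an action of $\mathfrak{sl}_2$ on $R_g$ by means of
a differential operator $D$. Moonen proved the following in \cite[\S2]{Mo}. Let
$s\ge1$ and $n=g-s$. Then $R_{g,s}$ is a direct sum of irreducible
$\mathfrak{sl}_2$-modules of dimensions $n-2k+1$, for $1\le k\le\min(s,n/2)$.
The multiplicity of the module with index $k$ is the dimension of the cokernel
of
$$D^{n-2k+1}:\MM(s,n-k+1)\to\MM(s,k).$$
Also $\dim R_{g,0}=g+1$.

This gives first $\dim R_{g,s}\le(g+1)P(s)$. By the formula of Hardy and
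Ramanujan,
\begin{equation}\label{HR}
\log P(s)=\pi\sqrt{2s/3}+O(\log s).
\end{equation}
Therefore
\begin{equation}\label{upper}
\log\sum_{s\le cg}\dim R_{g,s}\le\pi\sqrt{2cg/3}+O(\log g).
\end{equation}

For a lower bound, take $n=2\lfloor g^{2/3}\rfloor$ and $s=g-n$, with $g$
large. Moonen's theorem gives
$$\dim R_{g,s}\ge\sum_{k=1}^{n/2}\bigl(P(s,k)-P(s,n-k+1)\bigr)\ge
P(s)-2\sum_{k>n/2}P(s,k).$$
Subtracting $1$ from each part shows that $P(s,k)\le P(s-k)$. So the last sum
is at most $sP(s-n/2)$. The difference $\sqrt s-\sqrt{s-n/2}$ grows like
$g^{1/6}/2$, and so \eqref{HR} shows that this sum is $o(P(s))$. Hence
$$\log\dim R_g\ge\pi\sqrt{2g/3}-o(\sqrt g).$$
Together with \eqref{upper}, this proves Theorem \ref{sizethm}.

For Corollary \ref{maincor}, take the ideal $\bigoplus_{s>5g/6}R_{g,s}$.
Voisin's invariant vanishes on it by Theorem \ref{mainthm}(i). The bound on its
codimension follows from Theorem \ref{sizethm}, because
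$\pi\sqrt{2/3}\,(1-\sqrt{5/6})=0.223\ldots>1/5$.
\qed

\subsection{Proof of Proposition \ref{chowprop}}
Over the moduli space of pointed curves of compact type, the Jacobian $\JJ$ is
an abelian scheme. The Abel--Jacobi map based at the marked point extends to
the universal curve $\CC$. Let $\ell$ be the pull-back of the first Chern class
of the Poincar\'e bundle to the fibre product of $\CC$ and $\JJ$, and let $q$
be the projection of this product to $\JJ$. By definition,
$$\tilde p_n=q_*(\ell^{n+1})/(n+1)!\ \in\CH^n_{n-1}(\JJ).$$
So $Z=\tilde p_{n_1}\cdots\tilde p_{n_k}$ has level $s$. On an \'etale chart of
$\MM_{g,1}$ we have $\la=3$ and $e=1$, and the hypothesis on $s$ reads
$s>3(g-s)+2$. Thus the invariants of $Z$ vanish by Theorem \ref{mainthm}.

The set of fibres on which $Z$ is rationally trivial is a countable union of
closed subsets. So it remains to find one fibre on which $Z\neq0$. Take
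elliptic curves $E_1,\ldots,E_g$ and points $a_i\in E_i\setminus\{0\}$ for
$i<g$. Form a chain by gluing $a_i\in E_i$ to $0\in E_{i+1}$, and mark the
point $0\in E_1$. The Jacobian is $E_1\times\cdots\times E_g$, and the
component $E_i$ is mapped to it by
$$x\mapsto(a_1,\ldots,a_{i-1},x,0,\ldots,0).$$

Let $o_i$ be the class of the origin of $E_i$. Let $\alpha_i=\pm([a_i]-[0])$ be
the restriction of the Poincar\'e class of $E_i$ to $\{a_i\}\times E_i$. We pull
both back to the product. The Fourier transform of the fundamental class of
$E_i$ is $-o_i$, and therefore on this fibre
$$\tilde p_n=-\sum_{i=1}^g o_i\,
\frac{(\alpha_1+\cdots+\alpha_{i-1})^{n-1}}{(n-1)!}.$$
We have $o_i^2=o_i\alpha_i=\alpha_i^2=0$.

By hypothesis $s+k\le g$. Restrict $Z$ to $E_1\times\cdots\times E_{s+k}$. The
result is a combination of exterior products in which $k$ factors carry $o_i$
and the other $s$ factors carry $\alpha_i$. Now push forward to
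$E_1\times\cdots\times E_s$. Since $\alpha_i$ has degree zero, the only product
that survives is the one with $o_i$ in the last $k$ places. We obtain
$$(-1)^k\,\frac{k!\,s!}{(n_1-1)!\cdots(n_k-1)!}\
\alpha_1\times\cdots\times\alpha_s.$$
The correspondence
$(a_1,\ldots,a_s)\mapsto([a_1]-[0])\times\cdots\times([a_s]-[0])$ acts as the
identity on the holomorphic $s$-form of $E_1\times\cdots\times E_s$. By the
theorem of Mumford and Roitman \cite[Ch.~10]{V2}, a correspondence that sends
every point to a rationally trivial cycle acts as zero on holomorphic forms. So
$\alpha_1\times\cdots\times\alpha_s\ne0$ for very general $a_i$, and then
$Z\neq0$ on this fibre.
\qed

\end{document}
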